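# Sharp stability thresholds for coupled high-frequency and low-frequency solitons in Zakharov-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the exact two-component solitons found by Gromov and Malomed for the nonlinear Schrödinger (NLS) equation coupled to the Boussinesq (Bq) or Korteweg–de Vries (KdV) equation. When the energies of the two fields have the same sign, we determine the nonlinear stability of every well-shaped soliton, apart from the borderline case. It is orbitally stable if $k+m/\Phi>1$, and linearly and orbitally unstable if $k+m/\Phi<1$. Here $k$ and $m$ are elementary functions of the parameters and $\Phi$ is an explicit continued fraction. No parameter is assumed small. For the NLS-KdV system with energies of opposite signs, we find both unstable wells and spectrally stable barriers. We also prove that each exact soliton whose velocity lies outside the linear low-frequency spectrum belongs to a two-parameter family.

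**A high-frequency (HF) wave packet and a low-frequency (LF) pulse can travel together as one soliton. The LF pulse acts on the packet as a potential well or a potential barrier, which suggests that wells are stable and barriers are not. This argument leaves out the recoil of the LF pulse. Here the recoil is treated exactly, and both halves of the rule turn out to have exceptions. For wells with sign-definite energy, the rule is replaced by one inequality, which gives at most one critical amplitude in each soliton family.**

## I. Introduction

Systems of the Zakharov type [1] describe resonant HF-LF interactions in plasmas, molecular chains and stratified fluids. Gromov and Malomed [2] studied versions in which both fields have their own nonlinearity and dispersion, and obtained one-parameter families of exact sech/sech² solitons. From a moment approximation and simulations, they concluded that wells are stable and barriers are unstable. They also conjectured that these solitons belong to two-parameter families.

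The closest mathematical results are the following.

(i) Without the cubic HF term, and for one ratio of the LF coefficients, the explicit solitons have two free parameters. Their stability was studied by Chen [3] for the KdV coupling and by Hakkaev [4] for the Bq coupling. Stability of explicit Schrödinger-KdV waves is also treated in [5].

(ii) For the NLS-Bq system with a defocusing cubic term, Ma and Xiao [6] stated a sufficient condition for stability. Their calculation differentiates the explicit profile independently in frequency and velocity. With the cubic term present, however, that profile solves the equations only along a curve in this parameter plane.

(iii) Albert and Bhattarai [7] proved stability of sets of constrained energy minimizers of the focusing NLS-KdV system. This does not decide whether a given explicit soliton is a minimizer. Hornick and Pelinovsky [8] classified minimizers and saddle points near bifurcations from the KdV soliton, without the cubic term.

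The obstacle to a sharp result is that the usual stability test [9] needs a derivative transverse to the exact family. In this work we obtain the equivalent information by reducing the coupled linearization to a hypergeometric operator. Section II constructs the two-parameter families and proves the stability criterion for the NLS-Bq system. Section III treats the NLS-KdV system, including the case of indefinite energy. Section IV gives the thresholds in the original coefficients, and Section V concludes.

## II. The system of coupled NLS-Bq equations

The first system of [2] is

$$2i(U_t+V_{HF}U_x)-U_{xx}-2\alpha|U|^2U+2nU=0,\tag{1a}$$
$$n_{tt}-V_{LF}^2n_{xx}+6\beta(n^2)_{xx}-\gamma n_{xxxx}=\varepsilon(|U|^2)_{xx}.\tag{1b}$$

We take $\beta,\varepsilon,V_{LF}\ne0$ and $\gamma<0$, since the linear part of (1b) is ill posed for $\gamma>0$. The exact solitons have inverse width $\sqrt\lambda$ and HF amplitude $A\neq0$, with $\alpha A^2=\lambda(1-\gamma/\beta)$. Define

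$$r=\frac\gamma\beta,\qquad m=-\frac{\varepsilon A^2}{\gamma r\lambda^2},\qquad \rho=\frac rm .\tag{2}$$

Set $U=Ae^{i(V_{HF}x-V_{HF}^2t/2)}\bar u$ and $n=-r\lambda v$, and use $\sqrt\lambda\,x$ and $\lambda t/2$ as the new $x$ and $t$. Then (1) becomes

$$iu_t+u_{xx}+2(1-r)|u|^2u+2rvu=0,\tag{3a}$$
$$\tau v_t=y_x,\qquad \tau y_t=(\mu_0v-v_{xx}-6v^2-m|u|^2)_x,\tag{3b}$$

where $\tau^2=1/(4|\gamma|)$ and $\mu_0=V_{LF}^2/(|\gamma|\lambda)$. Waves $u=e^{i(\omega-c^2/4)t+icx/2}\varphi(x-ct)$, $v=\psi(x-ct)$, $y=-\tau cv$ obey

$$-\varphi''+\omega\varphi=2(1-r)\varphi^3+2r\psi\varphi,\qquad -\psi''+\mu(c)\psi=6\psi^2+m\varphi^2,\tag{4}$$

with $\mu(c)=\mu_0-\tau^2c^2$. Writing $S=\operatorname{sech}x$ and $T=\tanh x$, the exact soliton is

$$\varphi=S,\qquad\psi=S^2,\qquad\omega=1,\qquad\mu(c)=4+m.\tag{5}$$

It is a well for $r>0$ and a barrier for $r<0$. The HF and LF gradient energies have the same sign when $\rho>0$, that is, when $\varepsilon\gamma<0$.

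Below, $\langle\cdot,\cdot\rangle$ is the $L^2$ product, and

$$L_0=-\partial^2+1-2S^2,\quad L_1=-\partial^2+1-6S^2,\quad L_2=-\partial^2+4-12S^2 .$$

The operator $L_0$ is nonnegative, with kernel spanned by $S$ and remaining spectrum $[1,\infty)$. Each of $L_1,L_2$ has one negative eigenvalue, with an even eigenfunction. Their kernels are spanned by $S'$ and $(S^2)'$, so both are invertible on even functions. For $\zeta=S^2(1-xT)$, direct calculation gives

$$L_1(\zeta/S)=-2S,\quad L_2\zeta=-4S^2,\quad \int\zeta\,dx=\langle\zeta,S^2\rangle=1,\quad\|\zeta\|^2=\frac{30+\pi^2}{45}.\tag{6}$$

Thus $\{P\perp S\}$ is the $L_1$-orthogonal complement of the negative direction $\zeta/S$. On this space $L_1$ is nonnegative, and $H^1$-coercive modulo its kernel. The same holds for $L_2$ on $\{Q\perp S^2\}$.

### A. Two-parameter families of coupled solitons

The linearization of (4) at (5) is

$$\mathcal L(P,Q)=(L_1P-2rSZ,\;L_2Q+mZ),\qquad Z=Q-2SP .$$

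The map $(P,Q)\mapsto Z$ identifies its even kernel with the kernel of $1+K$ on even functions, where

$$K=mL_2^{-1}+4rSL_1^{-1}S .$$

Put $z=S^2$, $\chi=-z'=2S^2T$ and $\mathcal W[f]=\chi f'-\chi'f$. The operator $\mathcal W$ is injective on even $C^1$ functions. For a smooth, even, decaying $Z$, let $W=\int_0^zZ\,dz$. Integrating the Wronskians of $L_2^{-1}Z$ with $\chi$, and of $L_1^{-1}SZ$ with $ST$, gives

$$\mathcal W[L_2^{-1}Z]=W,\qquad \mathcal W[SL_1^{-1}SZ]=zW .$$

Hence $\mathcal W[\zeta]=-2z^2$, and

$$\mathcal W[(1+K)Z]=-4z^2(1-z)W_{zz}+(4z-6z^2)W_z+(m+4rz)W.\tag{7}$$

This is the reduction to a hypergeometric operator.

We also need two integrals along a path $\mathcal P$ that follows the real axis and is indented around $x=0$:

$$\langle Z,f\rangle=\int_{\mathcal P}\frac{W\,\mathcal W[f]}{\chi^2}\,dx,\qquad\int_{\mathcal P}\frac{z^s}{T^2}\,dx=-\frac{2\sqrt\pi\,\Gamma(s)}{\Gamma(s-\frac12)}\quad(s\ge1).\tag{8}$$

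Here $Z$ and $f$ are even, decaying and real analytic. The first formula follows from $Z=-W'/\chi$ by integration by parts. The second follows from $(z^s/T)'=-(2s-1)z^s-z^s/T^2$.

**Theorem 1.** *Let $r,m\ne0$ and $\nu=\sqrt{4+m}>0$. The even kernel of $\mathcal L$ is trivial unless*

$$4r=6-(\nu+2j)(\nu+2j-1)\quad\text{for some } j=0,1,2,\dots,\tag{9}$$

*in which case it is one-dimensional. In both cases, the even $H^2$ solutions $(\varphi,\psi,\omega,c)$ of (4) near (5) form a two-dimensional analytic manifold. If (9) does not hold, $(\omega,c)$ are coordinates on it.*

*Proof.* For a kernel element, the right side of (7) vanishes and $W=o(z)$ as $z\to0$. The exponents at $z=0$ are $1\pm\nu/2$. Therefore, up to a factor,

$$W=z^{1+\nu/2}\,{}_2F_1(a,b;1+\nu;z),\qquad a+b=\nu-\tfrac12,\quad 4ab=\nu^2-\nu-6+4r .$$

At $z=1$ this function contains a term $(1-z)^{3/2}=|T|^3$, with coefficient proportional to $1/[\Gamma(a)\Gamma(b)]$. So $Z=W_z$ is smooth in $x$ exactly when the series terminates, which is condition (9). Conversely, a terminating series gives a kernel element because $\mathcal W$ is injective.

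The operator $\mathcal L$ is Fredholm of index zero, and it is symmetric for the pairing $\langle P,\tilde P\rangle+\rho\langle Q,\tilde Q\rangle$. If its even kernel is trivial, the implicit function theorem applies.

If (9) holds, then (8) and the Pfaff–Saalschütz sum show that $\langle Z,\zeta\rangle$ is a nonzero multiple of

$${}_3F_2\!\left(-j,\;\nu+j-\tfrac12,\;1+\tfrac\nu2;\;1+\nu,\;\tfrac{1+\nu}2;\;1\right)=\frac{(\frac32-j)_j\,(\frac\nu2)_j}{(1+\nu)_j\,(\frac{1-\nu}2-j)_j}\neq0 .$$

The kernel element therefore has $\langle S,P\rangle=-r\langle\zeta,Z\rangle\ne0$. Hence the $\omega$-derivative $(S,0)$ of (4) complements the range of $\mathcal L$, and the implicit function theorem again applies. ∎

### B. The threshold function

Let $r,m>0$. On even functions define

$$L_1^+f=L_1^{-1}f+\tfrac12\langle f,\zeta/S\rangle\,\zeta/S,\qquad L_2^+f=L_2^{-1}f+\tfrac14\langle f,\zeta\rangle\,\zeta .$$

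By (6), these invert $L_1$ and $L_2$ under the constraints $P\perp S$ and $Q\perp S^2$, so they are nonnegative. Consequently

$$\mathcal B=1+mL_2^++4rSL_1^+S=1+K+\tfrac14(m+8r)\langle\cdot,\zeta\rangle\zeta\;\ge1 .$$

We define

$$\Phi(r,m)=\frac4{\langle\zeta,\mathcal B^{-1}\zeta\rangle}=\min_{\langle Z,\zeta\rangle=2}\langle\mathcal BZ,Z\rangle.\tag{10}$$

**Lemma.** *Put $q_j=4j^2+6j-4+4r$, $s_j=2j(j+1)/(4j-1)$, and*

$$b_j=m-4j(j+2)+s_{j+1}q_j-s_jq_{j-1},\qquad d_j=\frac{4j(j+1)(2j-1)(2j-3)}{(4j-3)(4j-1)^2(4j+1)} .$$

*Then*

$$\Phi=\frac{8(2+r)}3+\cfrac{d_1q_0^2}{b_1-\cfrac{d_2q_1^2}{b_2-\cfrac{d_3q_2^2}{b_3-\cdots}}},\tag{11}$$

*and the convergents approach $\Phi$ monotonically from above. Moreover,*

$$\tfrac83(2+r)-0.82\,(1-r)^2\le\Phi\le\tfrac83(2+r).\tag{12}$$

*For fixed $r$, the ratio $m/\Phi$ increases continuously and strictly from $0$ to $\infty$.*

*Proof.* The functions $Z_p=(z^2p)_z$, with $p$ a polynomial in $z$, are dense among even $L^2$ functions. By (7), $\mathcal W[(1+K)Z_p]=z^2\mathcal Tp$, where

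$$\mathcal Tz^j=[m-4j(j+2)]z^j+q_jz^{j+1}.$$

Define a linear functional by $\Lambda[z^j]=(2)_j/(\frac32)_j$. Equations (8) give

$$\langle Z_p,\zeta\rangle=2\Lambda[p],\qquad\langle Z_{\tilde p},(1+K)Z_p\rangle=-\Lambda[\tilde p\,\mathcal Tp].$$

In particular, $\mathcal T$ is symmetric with respect to $\Lambda$.

We now tridiagonalize $\mathcal T$, following the method of Ismail and Koelink [10]. The monic orthogonal polynomials $p_j$ of $\Lambda$ are the shifted Jacobi polynomials with parameters $(-\frac32,1)$. The classical formulas are rational in these parameters and so remain valid. They give $p_j=z^j-s_jz^{j-1}+\cdots$ and $\Lambda[p_j^2]=d_j\Lambda[p_{j-1}^2]$. Symmetry and comparison of the two leading coefficients yield

$$\mathcal Tp_j=q_jp_{j+1}+b_jp_j+d_jq_{j-1}p_{j-1}.$$

Minimize (10) over $p=\sum_{j=0}^{\ell}c_jp_j$ with $c_0=1$. The minimizer satisfies

$$q_{j-1}c_{j-1}+b_jc_j+d_{j+1}q_jc_{j+1}=0\quad(1\le j\le\ell),\qquad c_{\ell+1}=0,$$

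and the minimum is $m+8r-b_0-d_1q_0c_1$. Eliminating $c_\ell,\dots,c_1$ gives the $\ell$-th convergent of (11). No pivot vanishes, since $\mathcal B\ge1$. Density gives convergence.

For (12), write $Z=2S^2+Z_1$ with $Z_1\perp\zeta$. Since $(1+K)S^2=(1-r)S^2-m\zeta/4$,

$$\langle\mathcal BZ,Z\rangle=\tfrac83(2+r)+4(1-r)\langle S^2,Z_1\rangle+\langle\mathcal BZ_1,Z_1\rangle .$$

The choice $Z_1=0$ gives the upper bound. The inequality $\mathcal B\ge1$ gives the lower bound, with constant $4(\frac43-\|\zeta\|^{-2})<0.82$.

Finally, $\mathcal B/m$ is strictly decreasing in $m$, while $4\|\zeta\|^{-2}\le\Phi\le\frac83(2+r)$. This proves the last assertion. ∎

### C. Dynamics of perturbed solitons of the NLS-Bq system

System (3) is locally well posed for $\Psi=(u,v,y)\in H^1\times H^1\times L^2$, where its nonlinearity is locally Lipschitz. A soliton is *orbitally stable* if solutions that start sufficiently close to it in this space stay arbitrarily close to its translates and phase rotations for all time. Otherwise it is *orbitally unstable*.

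**Theorem 2.** *Let $r,m>0$, and put*

$$\Delta=k+\frac m{\Phi(r,m)}-1,\qquad k=\frac{6\rho\tau^4c^2}{3+8\rho\tau^2}.\tag{13}$$

*If $\Delta>0$, soliton (5) is orbitally stable. If $\Delta<0$, its linearization has a positive eigenvalue and the soliton is orbitally unstable.*

*Proof.*

*1. The second variation.* The flow is $\Psi_t=JH'(\Psi)$, with $J(f_1,f_2,f_3)=(-if_1,\;f_3'/(\rho\tau),\;f_2'/(\rho\tau))$. It conserves

$$H=\tfrac12\int\left[|u_x|^2-(1-r)|u|^4-2rv|u|^2+\rho(v_x^2-4v^3+\mu_0v^2+y^2)\right]dx,$$
$$N=\tfrac12\int|u|^2dx,\qquad\Pi=-\tfrac12\operatorname{Im}\int\bar uu_x\,dx+\rho\tau\int vy\,dx .$$

The soliton $\Psi_0$ is a critical point of $\mathcal S=H+(1+c^2/4)N+c\Pi$. Write

$$u=e^{icx/2}(S+P+iY),\qquad v=S^2+Q,\qquad y=-\tau cv+X .$$

Completing a square, as in [6], puts the Hessian of $\mathcal S$ in the form

$$\mathfrak h=\langle L_1P,P\rangle+\rho\langle L_2Q,Q\rangle+r\|Q-2SP\|^2+\langle L_0Y,Y\rangle+\rho\|X\|^2.\tag{14}$$

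The tangent space $\mathcal C$ to the level set of $(N,\Pi)$ is given by

$$\langle S,P\rangle=0,\qquad\langle S',Y\rangle+\rho\tau\langle S^2,X\rangle+\rho\mu'(c)\langle S^2,Q\rangle=0.\tag{15}$$

It contains the space $\mathcal N=\operatorname{span}\{JN',J\Pi'\}$ of symmetry modes, which lies in the kernel of $\mathfrak h$.

*2. The sign of $\mathfrak h$ on $\mathcal C$.* Let $\mathcal C_0=\mathcal C\cap\{Q\perp S^2\}$. On $\mathcal C_0$ all terms of (14) are nonnegative. The third term forces the two translations to coincide, so $\mathfrak h$ is coercive on $\mathcal C_0$ modulo $\mathcal N$.

Next minimize $\mathfrak h$ on $\mathcal C\cap\{\langle S^2,Q\rangle=1\}$. The variables $(P,Q)$ and $(Y,X)$ decouple.

Since $L_0(xS)=-2S'$, we have $\langle S',L_0^{-1}S'\rangle=\frac12$. By the Cauchy–Schwarz inequality, the last two terms of (14) have minimum

$$\frac{\rho^2\mu'(c)^2}{\frac12+\frac43\rho\tau^2}=4\rho k.\tag{16}$$

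With $Q=\zeta+\tilde Q$ and $\tilde Q\perp S^2$, the first three terms equal

$$-4\rho+\langle L_1P,P\rangle+\rho\langle L_2\tilde Q,\tilde Q\rangle+r\|\zeta+\tilde Q-2SP\|^2 .$$

This expression is convex under the constraints. Take

$$Z=\mathcal B^{-1}\zeta,\qquad P=2rL_1^+SZ,\qquad\tilde Q=-mL_2^+Z .$$

Then $\zeta+\tilde Q-2SP=Z$, and the Euler–Lagrange equations hold. The minimum is $-4\rho+r\langle Z,\zeta\rangle=-4\rho+4r/\Phi$.

The total minimum is therefore $4\rho\Delta$, and the minimizer is $\mathfrak h$-orthogonal to $\mathcal C_0$. So $\mathfrak h$ is coercive on $\mathcal C/\mathcal N$ if $\Delta>0$. If $\Delta<0$, it is nondegenerate there with exactly one negative direction.

*3. Stability.* For $\Delta\ne0$, choose a two-dimensional complement $\mathcal C'$ of $\mathcal C$ that is $\mathfrak h$-orthogonal to it. Consider the conserved functional

$$\mathcal V=\mathcal S-\mathcal S(\Psi_0)+M\left[(N-N(\Psi_0))^2+(\Pi-\Pi(\Psi_0))^2\right].$$

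Its Hessian $\mathcal H$ agrees with $\mathfrak h$ on $\mathcal C$, and is positive on $\mathcal C'$ for large $M$. If $\Delta>0$, then near the orbit $\mathcal V$ is comparable to the squared distance from the orbit. Conservation of $\mathcal V$ gives stability, as in [9].

*4. Linear instability.* Let $\Delta<0$. Then $\mathcal H$ has kernel $\mathcal N$ and one negative direction, and is coercive on a complement of these.

We use the index theorem of Lin and Zeng [11, Theorem 2.3], which allows an anti-self-dual $J$ without a bounded inverse. Let $k_0$ be the number of nonpositive directions of $\mathcal H$ on the generalized kernel of $J\mathcal H$, taken modulo $\ker\mathcal H$. The theorem implies that $J\mathcal H$ has a positive eigenvalue if the Morse index of $\mathcal H$ minus $k_0$ is odd.

Here $J$ is injective. So $(J\mathcal H)^2\eta=0$ implies $\mathcal H\eta\in\operatorname{span}\{N',\Pi'\}$, and hence $\eta\in\mathcal N\oplus\mathcal C'$. The range of $J\mathcal H$ lies in $\mathcal C$, so there are no longer Jordan chains. Thus $k_0=0$, and there is an eigenvalue $\sigma_0>0$.

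The symmetry $(x,t,u)\mapsto(-x,-t,\bar u)$ supplies the eigenvalue $-\sigma_0$. The eigenvectors $e_\pm$ lie in $\mathcal C$, where $J\mathcal H$ equals the linearization of (3). Their differential equations show that they belong to every Sobolev space $H^s$.

*5. Nonlinear instability.* We have $\langle\mathcal He_\pm,e_\pm\rangle=0$. A nondegenerate form with one negative direction has no isotropic plane, so $\langle\mathcal He_+,e_-\rangle\ne0$. It follows that $\mathcal H$ is coercive modulo $\mathcal N$ on the $\mathcal H$-orthogonal complement of $e_\pm$.

Suppose the soliton is stable. Choose data arbitrarily close to it with $\mathcal V=-\delta<0$. After modulating phase and position, the solution is $\Psi_0+\eta(t)$, with $\eta$ small and $L^2$-orthogonal to $\mathcal N$. The modulation speeds differ from those of the soliton by $O(\|\eta\|)$, in the energy norm.

Put $a_\pm=\langle\mathcal He_\mp,\eta\rangle$. Conservation of $\mathcal V$ and coercivity give

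$$\delta+\|\eta\|^2\le C(a_+^2+a_-^2).$$

Pair the equation for $\eta$ with $\mathcal He_\mp$, moving all derivatives onto these smooth functions. This gives $\dot a_\pm=\pm\sigma_0a_\pm+O(\|\eta\|^2)$. Therefore

$$\frac d{dt}(a_+^2-a_-^2)\ge\sigma_0(a_+^2+a_-^2)\ge\frac{\sigma_0\delta}C$$

for all $t\ge0$, which contradicts the boundedness of $\eta$. ∎

At $r=1$, (12) gives $\Phi=8$. In this case the sign of $\Delta$ agrees with the determinant test computed in [6] from the explicit two-parameter family.

## III. The system of coupled NLS-KdV equations

The second system of [2] consists of (1a), with $V_{HF}=0$, and

$$2V_{SIN}\,n_t-6\beta(n^2)_x+\gamma n_{xxx}=-\varepsilon(|U|^2)_x .$$

Here $V_{SIN}\neq0$, and $\gamma$ may have either sign. The same scaling produces (3a) together with

$$\tau v_t+(v_{xx}+6v^2+m|u|^2)_x=0,\qquad\tau=\frac{V_{SIN}}{\gamma\sqrt\lambda}.\tag{17}$$

After a reflection we may assume $\tau>0$. The system is locally well posed in $H^1\times H^1$ [12]. Its profiles obey (4) with $\mu(c)=\tau c$, so Theorem 1 holds unchanged.

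### A. Dynamics of perturbed solitons with sign-definite energy

**Theorem 3.** *For system (3a), (17) with $r,m>0$, the conclusions of Theorem 2 hold in $H^1\times H^1$, with $k=\rho\tau^2/2$.*

*Proof.* Delete $\mu_0v^2+y^2$ from $H$, replace $vy$ by $v^2/2$ in $\Pi$, and take $J(f_1,f_2)=(-if_1,\,f_2'/(\rho\tau))$. Then (14) and (15) hold without $X$, and (16) becomes $2\rho^2\tau^2=4\rho k$. The other steps are unchanged. ∎

The number $k$ has a mechanical meaning. In the uncoupled limit, the HF and LF parts of $d\Pi/dc$ at fixed $N$ are $-\frac12$ and $\rho\tau^2/4$. The two components thus have effective masses of opposite signs, and $k$ is the magnitude of the LF-to-HF mass ratio. Neglecting the recoil amounts to taking $k=\infty$.

### B. Dynamics of perturbed solitons with indefinite energy

The KdV simulations in [2] have $\varepsilon\gamma>0$, that is, $rm<0$. For any signs, the eigenvalue problem is

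$$\sigma P=L_0Y,\qquad\sigma Y=-L_1P+2rSZ,\qquad\tau\sigma Q=\partial(L_2Q+mZ),\tag{18}$$

with $Z=Q-2SP$.

**Theorem 4.** *(a) Unstable wells. Fix $0<r<1$. For each $\tau>0$ outside a locally finite set, and all sufficiently small $m<0$, problem (18) has a nonreal $L^2$ eigenvalue with $\operatorname{Re}\sigma>0$.*

*(b) Spectrally stable barriers. Fix $\tau>0$ and any sufficiently large $m$. For all sufficiently small $r<0$, the $L^2$ spectrum of (18) lies on the imaginary axis.*

The proof uses two known tools. The first is the factorization of Chang, Gustafson, Nakanishi and Tsai [13]. With $D=\partial+T$,

$$D^*D=L_0,\qquad DD^*=1-\partial^2,\qquad DL_1D^*=L_0^2 .$$

For $\sigma\neq0$, put $h=DY/\sigma$. The first two equations of (18) become

$$P=D^*h,\qquad(L_0^2+\sigma^2)h=2rD(SZ).\tag{19}$$

The second tool is to place $Q$ in the weighted space $L^2_*=\{Q:e^{x/2}Q\in L^2\}$. Pego and Weinstein [14] showed that in this space the only spectrum of $\partial L_2$ in the closed right half-plane is $0$.

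For $\mu=4+m>\frac14$ and $\operatorname{Re}\sigma>0$, the characteristic equation $\kappa(\mu-\kappa^2)=\tau\sigma$ has no root with $-\frac12\le\operatorname{Re}\kappa\le0$. Indeed, its left side has nonpositive real part in that strip. The constant-coefficient Green's functions in $L^2$ and $L^2_*$ therefore coincide, and so do the eigenfunctions of (18) with $\operatorname{Re}\sigma>0$.

*Proof of (a).* The mechanism is resonance with radiation of the opposite energy sign, familiar from NLS theory [15].

At $m=0$ the system is triangular. With $Q=0$, equation (19) reads $(M_r+\sigma^2)h=0$, where

$$M_r=L_0^2+4rDS^2D^*=(1-\partial^2)^2-4(1-r)DS^2D^* .$$

The essential spectrum of $M_r$ is $[1,\infty)$. The first expression shows that there is at most one eigenvalue below $1$, counted with multiplicity, and that it is positive. Testing the second expression on a wide even cutoff function shows that such an eigenvalue $\Omega^2$ exists. Its normalized real eigenfunction $h$ is even. Put $f=SD^*h$, which is odd and nonzero.

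In the weighted space, $i\Omega$ is a simple isolated eigenvalue of (18). It continues analytically as $\sigma=i\Omega+m\sigma_1+O(m^2)$, with $Q=mQ_1+O(m^2)$. At first order,

$$i\Omega\sigma_1=r\int fQ_1\,dx,\qquad(\partial L_2-i\tau\Omega)Q_1=2f'.\tag{20}$$

Let $\xi>0$ solve $\xi(\xi^2+4)=\tau\Omega$. The function $Q_1$ decays exponentially at $+\infty$. At $-\infty$ it equals $C_1e^{i\xi x}$ up to exponentially small terms. With $\Theta=L_2Q_1-2f$,

$$2\operatorname{Im}(f\bar Q_1)=-\partial\left[\operatorname{Im}(Q_1'\bar Q_1)+\frac{|\Theta|^2}{2\tau\Omega}\right].$$

Integrating and using (20), we obtain

$$\operatorname{Re}\sigma=-mr\,\frac{3\xi^2+4}{4\xi\Omega}\,|C_1|^2+O(m^2).$$

It remains to show that $C_1\ne0$. The bounded function $E=e^{-i\xi x}(T+i\xi/2)^2$ satisfies $L_2E'=-i\tau\Omega E$. If $C_1=0$, integrating the second equation of (20) against $E$ gives

$$0=\int f'E\,dx=\int e^{-i\xi x}\left(\tfrac14g''+Tg'+g\right)dx,\qquad g=f' .$$

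The right side is analytic for real $\xi$. If it vanished identically, $g$ would solve $g''+4Tg'+4g=0$, whose even solutions are the multiples of $\zeta$. This is impossible, since $g\neq0$ and $\int g=0$, while $\int\zeta=1$. The zeros are thus locally finite in $\xi$, and hence in $\tau$. ∎

*Proof of (b).* Let $\operatorname{Re}\sigma>0$ and $w=S^{1/2}$.

*1. The LF response.* Put $R_0=[\partial(\mu-\partial^2)-\tau\sigma]^{-1}\partial$. Its integral kernel is $O(\mu^{-1/2})$, uniformly in $\sigma$. To see this, scale $\mu$ to $1$. The kernel is then a sum of decaying residues $\pm\kappa e^{\kappa x}/(1-3\kappa^2)$. These are bounded except near the double root at $\tau\sigma=2/(3\sqrt3)$, and there the Fourier integral converges absolutely and uniformly.

For large $m$, a Neumann series now defines $R=[\partial(L_2+m)-\tau\sigma]^{-1}\partial$, with $\|wRw\|=O(m^{-1/2})$. The last equation of (18) gives $Z=-2(1-mR)SP$. By (19), $p=wP$ satisfies

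$$p=-4rGFp,\qquad G=wD^*(L_0^2+\sigma^2)^{-1}Dw,\qquad F=w(1-mR)w.\tag{21}$$

Let $e=S''/w$ and $g_\pm=L_2S''\pm\tau\sigma S'$. Then $(1-mR)S''=Rg_-$. The transpose of $R$ is its conjugate by the reflection $x\mapsto-x$. Hence, uniformly for $|\sigma|\le2$,

$$m\int eFe\,dx=\langle L_2S'',S''\rangle-\int g_+Rg_-\,dx=-2+O(m^{-1/2}).\tag{22}$$

Here $\langle L_2S'',S''\rangle=\frac{62}{21}+\frac{56}{15}-\frac{304}{35}=-2$. Fix $m>5$ so large that the real part of (22) is below $-1$.

*2. A neighborhood of $\sigma=0$.* For large $m$, the operator $\partial(L_2+m)$ is invertible in $L^2_*$. At $r=0$, zero is therefore an isolated eigenvalue of (18) whose algebraic multiplicity is that of the cubic NLS equation, namely four [16]. For small $r$, the total multiplicity in a fixed small disc is still four.

By Theorem 1, $\mathcal L$ is invertible on even functions for small $r$. The null vectors $(P,Y,Q)=(0,S,0)$ and $(S',0,(S^2)')$ then have generalized eigenvectors. These are given respectively by

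$$\mathcal L(P,Q)=(-S,0),\;\;Y=0,\qquad\text{and}\qquad\mathcal L(P,Q)=(0,\tau S^2),\;\;Y=-xS/2 .$$

All four vectors lie in the weighted space, so the disc contains no nonzero eigenvalue.

*3. The rest of the half-plane.* We use

$$(L_0^2+\sigma^2)^{-1}=\frac{(L_0-i\sigma)^{-1}-(L_0+i\sigma)^{-1}}{2i\sigma}.$$

For $\operatorname{Re}\kappa>0$, the kernel of $(L_0-1+\kappa^2)^{-1}$ is

$$\frac{e^{-\kappa(x_>-x_<)}\,[\kappa+T(x_>)]\,[\kappa-T(x_<)]}{2\kappa(\kappa^2-1)},$$

where $x_>$ and $x_<$ are the larger and smaller arguments. Applying $D^*$ in both arguments produces delta terms, which cancel in the difference. Thus $G$ is uniformly bounded away from $\sigma=0,\pm i$. In that region (21) forces $p=0$ for small $r$.

Near $\sigma=i$, put $\kappa=\sqrt{1+i\sigma}$ with $\operatorname{Re}\kappa>0$. Since $wD^*T=e$, the same kernel gives $G=(4\kappa)^{-1}e\otimes e+G_1$, with $G_1$ uniformly bounded. A nonzero solution of (21) would require

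$$\kappa=-r\int eF(1+4rG_1F)^{-1}e\,dx .$$

For small $r<0$, the right side has negative real part by (22). This is a contradiction. The point $\sigma=-i$ follows by complex conjugation.

If $p=0$, the whole eigenfunction vanishes, so there are no eigenvalues with $\operatorname{Re}\sigma>0$. The operator in (18) is a relatively compact perturbation of a skew-adjoint one, and its spectrum is symmetric under $\sigma\mapsto-\sigma$. This proves (b). ∎

For fixed $r<0$ we have $\langle M_rS,S\rangle<0$. This yields an unstable eigenvalue at $m=0$, which persists for small $|m|$. The barrier instability predicted in [2] is therefore correct when the HF field acts weakly on the LF field.

## IV. Stability thresholds

Let $\alpha\ne0$, $\gamma/\beta>0$ and $\varepsilon\gamma<0$. Along an exact family, $r$ is fixed and

$$m=\frac{m_1}\lambda,\qquad m_1=\frac{\varepsilon(\gamma-\beta)}{\alpha\gamma^2}>0 .$$

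By the Lemma, $m/\Phi$ decreases strictly from $\infty$ to $0$ as $\lambda$ increases.

### A. The NLS-KdV system

Here

$$k=\frac{\alpha\gamma V_{SIN}^2}{2\varepsilon\beta(\gamma-\beta)}$$

does not depend on $\lambda$. If $k\ge1$, the entire family is orbitally stable. If $k<1$, the equation $m/\Phi=1-k$ has a unique root $\lambda_*$. The solitons are stable for $\lambda<\lambda_*$ and unstable for all $\lambda>\lambda_*$.

### B. The NLS-Bq system

In terms of the physical velocity $V$,

$$k=\frac{3rV^2}{2|\gamma|\,(3|\gamma|m_1+2r\lambda)},\qquad V^2=V_{LF}^2-|\gamma|(4\lambda+m_1).$$

So $\Delta$ again decreases strictly in $\lambda$, starting from $+\infty$. The family ends at $V=0$. It has an unstable part exactly when $m<\Phi$ at that endpoint, and the threshold is then unique.

The Bq simulations of [2] use $V_{LF}=\alpha=1$, $\gamma=-1/10$, $\varepsilon=1/10$ and $\beta=-1/5$. For these coefficients,

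$$r=\frac12,\qquad m=\frac1\lambda,\qquad k=\frac{15(9-4\lambda)}{2(3+10\lambda)},\qquad0<\lambda\le\frac94 .$$

Inequality (12) gives $6.46<\Phi\le20/3$. Hence $\Delta>0.013$ at $\lambda=1.65$ and $\Delta<-0.003$ at $\lambda=1.66$, so

$$1.65<\lambda_*<1.66 .$$

The two solitons used there, with $\lambda=0.8$ and $\lambda=1$, are therefore orbitally stable. All members of the same well-shaped family with $1.66\le\lambda\le2.25$ are unstable.

## V. Conclusion

For well-shaped exact solitons with sign-definite energy, the sign of $k+m/\Phi-1$ decides nonlinear stability in both systems. The criterion covers focusing, defocusing and vanishing cubic terms, at every coupling strength. With indefinite energy, the NLS-KdV system has unstable wells and spectrally stable barriers. The two-parameter families conjectured in [2] exist near every exact soliton with $m>-4$.

The borderline case $\Delta=0$ and the continuation of solitons with $m\le-4$ are not treated here. A full classification of barriers, and of solitons with indefinite energy, remains open, as does the nonlinear fate of the barriers in Theorem 4(b).
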